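\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{A dichotomy for the spectral radius over an operator space}
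\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shalit and Shamovich attached a spectral radius $\rho_\cE$ to every finite-dimensional operator space $\cE$, and proved that $\rho_\cE(X)=\inf_S\|S^{-1}XS\|$. We show that this formula holds inside the matrix algebras over a von Neumann algebra $\cM$ if and only if $\cM$ is injective or $\cE$ is a row or column Hilbert space. The same construction shows that five basic features of the row ball are shared by no other noncommutative operator ball except the column ball. For every other $\cE$, the radius $\rho_\cE$ differs from the minimal spectral radius on matrices; the similarity of a matrix tuple into the ball cannot be chosen uniformly continuously in all dimensions; Rota's theorem fails jointly for commuting tuples; $\rho_\cE$ is not upper semicontinuous under strong convergence; and the ball algebra $A(\bB_\cE)$ is not exact.
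\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper addresses the following problem: {\em for which operator spaces $\cE$ can a similarity that moves a tuple $X$ into the unit ball of $\cE$ be constructed from $X$ itself?}
For a single operator there is no difficulty. Rota \cite{Rota} proved that an operator of spectral radius less than one is similar to a strict contraction, and the similarity can be found in the unital C*-algebra that the operator generates \cite{MW}. The same is true for row and column contractions \cite{Bunce,Pop14}. In the column case one takes $S=P^{-1/2}$, where
\begin{equation}\label{eq:series}
P=\sum_{w}(X^{w})^*X^w
\end{equation}
and $w$ runs over all words.

Shalit and Shamovich \cite{SS} extended Rota's theorem to every finite-dimensional operator space $\cE$. They defined a spectral radius $\rho_\cE$, and their main result \cite[Theorem 2.7]{SS} says that
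\begin{equation}\label{eq:SS}
\rho_\cE(X)=\inf\{\|S^{-1}XS\| : S\in B(\cK)\text{ invertible}\},\qquad X\in B(\cK)\otimes\cE .
\end{equation}
The dependence of $\rho_\cE$ on $\cE$ has since been studied in \cite{SSS,Tornes}. The proof of \eqref{eq:SS} uses Paulsen's similarity theorem, hence the injectivity of $B(\cK)$, and it gives no formula for $S$. One would like to know whether this is only a feature of the proof, and how much of the theory of the row ball can be carried over to other operator balls.

Our main result, Theorem \ref{thm:main}, determines where \eqref{eq:SS} is valid. For $X$ with coefficients in the matrix algebras over a von Neumann algebra $\cM$, the infimum can always be restricted to those algebras if and only if $\cM$ is injective or $\cE$ is a row or column space. Thus every other operator space, however close it is to a row space, detects every non-injective von Neumann algebra.

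In Section \ref{sec:app} we apply the construction behind this result to questions that do not mention von Neumann algebras. Theorem \ref{thm:list} shows that each of the five features listed in the abstract characterizes the row and column spaces. Two of them concern matrices only. The first completes the comparison of $\rho_\cE$ with the minimal spectral radius in \cite[Examples 2.10 and 2.11]{SS}. There the two radii were seen to agree for the row ball and, by an example of Ando and Shih \cite{AS}, to differ for the polydisc. The second rules out any substitute for \eqref{eq:series} that is stable uniformly in the size of the matrices. In Section \ref{sec:case} we compute an example on the polydisc exactly.

The closest earlier work is that of Sinclair and Smith \cite{SiSm}, who characterized injectivity by the factorization of completely bounded bilinear maps inside the algebra. Oikhberg and Pisier \cite{OP} characterized row and column spaces by an equality of tensor norms on $\cE^*\otimes\cE$. Pisier \cite{P26} recently constructed a completely bounded homomorphism into a von Neumann algebra that no similarity in that algebra turns into a $*$-homomorphism; see also \cite{PR}. He had earlier found two commuting operators that are separately but not jointly similar to contractions \cite{P98}. That cannot happen when both spectral radii are less than one; see \cite{SSS} for general commuting tuples. Finally, $A(\bB_\cE)$ contains $\cE^*$, so it was known not to be exact when $\cE^*$ is far from exact in a uniform sense, as for the infinite polydisc; see \cite{Pbook} for exactness of the classical operator spaces.

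The difficulty in our problem is that one space $\cE$ is given, with no symmetry, and we may use only its own tensor powers. We show that if $\cE$ is not a row space, then these powers contain columns that average operators to first order, as a fair coin averages numbers. Rows are treated in the same way. We then place a non-amenable family of unitaries between such a row and such a column. Our results are isometric. We do not estimate the size of the failure in terms of the distance from $\cE$ to the row and column spaces.

\subsection{Preliminaries and notation}
Throughout, $\cE$ is an operator space of finite dimension $d\geq1$, and $\otimes$ is the minimal tensor product. We call $\cE$ a {\em row space} if it is completely isometric to $M_{1,d}$, and a {\em column space} if it is completely isometric to $M_{d,1}$. A basis of $\cE$ identifies $X\in B(\cK)\otimes\cE$ with a tuple $(X_1,\dots,X_d)$, its {\em coordinates}.

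We regard $\cE$ as a subspace of its universal unital C*-algebra $\cU=C^*_{\max}(\cE)$. By definition, $\rho_\cE(X)$ is the spectral radius $\rho(X)$ in $B(\cK)\otimes\cU$. For invertible $S\in B(\cK)$ and $P=(SS^*)^{-1}$ we have
\begin{equation}\label{eq:P}
\|S^{-1}XS\|\le r\iff X^*PX\le r^2P .
\end{equation}

Let $\cE_m\subset\cU$ be the span of the products of $m$ elements of $\cE$. It is the $m$-fold Haagerup tensor power of $\cE$ \cite[Proposition 6.6]{Pbook}. We use this in the following form:
\begin{itemize}
\item[(H)] If $\alpha\colon\cE_l\to B(\cK_1,\cK_2)$ and $\beta\colon\cE_m\to B(\cK_0,\cK_1)$ are complete contractions, then $xy\mapsto\alpha(x)\beta(y)$ defines a complete contraction on $\cE_{l+m}$.
\end{itemize}
In particular, $\|xy\|=\|x\|\|y\|$ for $x\in\cE_l$ and $y\in\cE_m$. We write $\|\cdot\|_{\min}$ for the smaller norm on $B(\cK)\otimes\cE_m$ given by the minimal tensor power of $\cE$. The {\em minimal spectral radius} of \cite{SS} is
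\[
\rho^{\min}_\cE(X)=\lim_m\|X^m\|_{\min}^{1/m}.
\]

The space $\{x^*:x\in\cE\}$ has the same universal C*-algebra as $\cE$, and it is a row space exactly when $\cE$ is a column space. Taking adjoints therefore turns each statement about columns into one about rows.

The {\em ball algebra} $A(\bB_\cE)$ is the closure of the free polynomials in the supremum norm over the matrix unit ball $\bB_\cE$. It is completely isometric to the closed unital algebra generated by the dual space $\cE^*$ in $C^*_{\max}(\cE^*)$ \cite[Section 7]{SaSh}.

\section{Similarities inside a von Neumann algebra}

\subsection{Columns with prescribed weights}
A {\em weight} is a strictly positive probability vector $\pi$ on a finite set $I$. We write $e_i$ for the standard basis vectors of $\bC^I$.

\begin{definition}
A {\em $\pi$-column} of degree $m$ is a column $b=(b_i)_{i\in I}$ over $\cE_m$ such that $b^*b=\sum b_i^*b_i\le1$, and such that $\beta(b_i)=\sqrt{\pi_i}\,e_i$ for some complete contraction $\beta\colon\cE_m\to B(\bC,\bC^I)$. A {\em $\pi$-row} is a row $a=(a_i)_{i\in I}$ over $\cE_m$ such that $aa^*\le1$, and such that $\alpha(a_i)=\sqrt{\pi_i}\,e_i^*$ for some complete contraction $\alpha\colon\cE_m\to B(\bC^I,\bC)$.
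\end{definition}

Let $Q\geq0$ be a scalar $I\times I$ matrix. Applying $\beta$ to $Q^{1/2}b$ and $\alpha$ to $aQ^{1/2}$ gives
\begin{equation}\label{eq:lower}
\sum_i\pi_iQ_{ii}\le\|b^*Qb\|,\qquad \sum_i\pi_iQ_{ii}\le\|aQa^*\|.
\end{equation}
A column with $b^*b\le1$ is a $\pi$-column as soon as some state $\omega$ of $\cU$ satisfies
\begin{equation}\label{eq:state}
\omega(b_i^*b_j)=\delta_{ij}\pi_i .
\end{equation}
Indeed, $\beta(x)=(\pi_i^{-1/2}\omega(b_i^*x))_i$ is then a corner of the GNS representation.

Columns can be {\em substituted} into one another. Let $(c_j)$ be a $\nu$-column with map $\gamma$. For each $j$ let $b^{(j)}$ be a $\pi^{(j)}$-column with map $\beta^{(j)}$, all of the same degree. Then $(b^{(j)}_ic_j)_{i,j}$ is a column with weight $(\pi^{(j)}_i\nu_j)$: apply (H) to $\bigoplus_j\beta^{(j)}$ and $\gamma$. Note also that a unit vector of $\cE_m$ is a column with the one-point weight.

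The next lemma is a weighted form of the maximal volume argument of John and Lewis \cite{Lewis}.

\begin{lemma}\label{lem:john}
Let $\pi$ be a weight on $I$. Every subspace $V\subset\cE_m$ of dimension $|I|$ has a basis $b$ with $b^*b\le1$ that satisfies \eqref{eq:state} for some state $\omega$.
\end{lemma}

\begin{proof}
We may assume that $I=\{1,\dots,N\}$ and $\pi_1\ge\dots\ge\pi_N$. Put $\pi_{N+1}=0$, fix a Euclidean structure on $V$, and set
\[
F(b)=\prod_{k=1}^N|b_1\wedge\dots\wedge b_k|^{\pi_k-\pi_{k+1}},\qquad b\in V^N .
\]
This function is continuous, homogeneous of degree one, and positive exactly on bases. Let $b$ maximize it subject to $b^*b\le1$. The function $f(\Lambda)=\log F(\Lambda b)-\log F(b)$ is smooth on $\GL_N$ and satisfies $f(\Lambda)\le\log\|\Lambda b\|$.

Since $f\le0$ on unitaries, its derivative at the identity vanishes on skew-Hermitian matrices. On lower triangular matrices, $f(\Lambda)=\sum\pi_k\log|\Lambda_{kk}|$. Every matrix is a sum of matrices of these two kinds, so the derivative is $Z\mapsto\re\sum\pi_kZ_{kk}$. Take $\Lambda=(1+sQ)^{1/2}$ with $Q\ge0$ and let $s\downarrow0$. This gives
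\[
\sum_k\pi_kQ_{kk}\le\max_\omega\omega(b^*Qb),
\]
where $\omega$ runs over the states of $\cU$. Adding a positive scalar to $Q$ and using $b^*b\le1$ extends this inequality to all Hermitian $Q$. By separation, $\diag(\pi)$ belongs to the compact convex set of matrices $[\omega(b_i^*b_j)]$.
\end{proof}

The following lemma is the only place where the hypothesis on $\cE$ is used.

\begin{lemma}\label{lem:coin}
Suppose that $\cE$ is not a row space. Then there are $\theta\in(0,1)$ and a $(\theta,1-\theta)$-column $b=(b_0,b_1)$ such that every state $\omega$ with $\omega(b^*b)=1$ satisfies $\omega(b_0^*b_0)\le\theta$.
\end{lemma}

\begin{proof}
Note that $d\ge2$. Given a two-dimensional subspace $V$ of some $\cE_m$, choose $b$ by Lemma \ref{lem:john} with $\pi=(1/2,1/2)$. Let $\Sigma$ be the set of matrices $[\omega(b_i^*b_j)]$, where $\omega$ is a state with $\omega(b^*b)=1$. It is a compact convex set of density matrices, and it contains $\frac12I_2$. For $v\in\bC^2$ write $b_v=v_0b_0+v_1b_1$. If $\sigma\in\Sigma$ comes from $\omega$, then $\langle\sigma v,v\rangle=\omega(b_v^*b_v)$. Put
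\[
\theta=\min_{|v|=1}\ \max_{\sigma\in\Sigma}\ \langle\sigma v,v\rangle\in[1/2,1].
\]

Suppose that $\theta<1$ for some $V$. After multiplying $b$ by a unitary matrix, we may assume that the minimum is attained at $v=(1,0)$. This gives the asserted inequality. The matrix $D=\diag(\theta,1-\theta)$ satisfies
\[
\langle Dv,v\rangle\le\theta\le\max_{\sigma\in\Sigma}\langle\sigma v,v\rangle
\]
for every unit vector $v$. Every Hermitian $2\times2$ matrix has the form $s+tvv^*$ with $t\ge0$, so $D\in\Sigma$ by separation. By \eqref{eq:state}, $b$ is a $(\theta,1-\theta)$-column.

It remains to show that $\cE$ is a row space if $\theta=1$ for all $m$ and $V$. In that case $\|b_v\|=1$ for every unit vector $v$. Thus each $V$ is a Hilbert space with an orthonormal basis of column norm one. By the parallelogram law, each $\cE_m$ is a Hilbert space. Polarizing $\|x_1\cdots x_m\|^2=\prod\|x_k\|^2$ in each variable shows that $\cE_m$ is isometrically the Hilbert tensor power of $\cE$.

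Take an orthonormal pair in $\cE$ of column norm one, and let $y_1,\dots,y_d$ be distinct words of length $d$ in this pair. They are orthonormal, and $\sum y_i^*y_i\le1$. For every orthonormal basis $(f_i)$ of $\cE$ we get
\[
\sqrt d=\Big\|\sum f_iy_i\Big\|\le\Big\|\sum f_if_i^*\Big\|^{1/2}.
\]
So for some state $\omega$, the positive contraction $[\omega(f_if_j^*)]$ has trace $d$, and it must be the identity. The GNS construction now gives a complete contraction $\alpha$ with $\alpha(f_i)=e_i^*$.

Next let $\omega'$ be any state. Choose the orthonormal basis so that $\omega'(f_i^*f_j)=\delta_{ij}s_i^2$ with $s_i\geq0$. Then there is a complete contraction $\beta$ with $\beta(f_i)=s_ie_i$, and (H) gives
\[
\sum s_i^2=\sum s_i\alpha(f_i)\beta(f_i)\le\Big\|\sum s_if_if_i\Big\|=\Big(\sum s_i^2\Big)^{1/2}.
\]
The sum $\sum f_i^*f_i$ does not depend on the orthonormal basis, so $\sum f_i^*f_i\le1$. Hence $\|\sum T_i\otimes f_i\|\le\|\sum T_iT_i^*\|^{1/2}$ for all operators $T_i$. The map $\alpha$ gives the reverse inequality, so $\cE$ is a row space.
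\end{proof}

\subsection{Fair columns}

\begin{definition}
Let $\pi$ be a weight on $I$ that is constant on $J\subset I$. A $\pi$-column $b$ is {\em fair on $J$} if there are real numbers $k_i$, with $\sum_{i\in I}\pi_ik_i=0$, such that
\begin{equation}\label{eq:fair}
\sum_{i\in I}(1+\eps k_i+\eps h_i)\otimes b_i^*b_i\le1+o(\eps)\qquad(\eps\downarrow0).
\end{equation}
This must hold uniformly over all Hilbert spaces and all selfadjoint contractions $h_i$ such that $h_i=0$ for $i\notin J$ and $\sum h_i\le0$. Fair rows are defined in the same way, with $a_ia_i^*$ in place of $b_i^*b_i$, and we denote their constants by $l_i$.
\end{definition}

\begin{proposition}\label{prop:fair}
Suppose that $\cE$ is neither a row space nor a column space. For every nonempty finite set $J$ there are a finite set $I\supset J$, a weight $\pi$ on $I$, and a $\pi$-column and a $\pi$-row that are both fair on $J$.
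\end{proposition}

\begin{proof}
Let $b_0,b_1$ and $\theta$ be as in Lemma \ref{lem:coin}, and put $\Delta=1-b^*b\geq0$. We first claim that
\begin{equation}\label{eq:step}
\sum_{s=0,1}(1+\eps H_s)\otimes b_s^*b_s\le1+\eps\big(\theta H_0+(1-\theta)H_1\big)+o(\eps),
\end{equation}
uniformly over selfadjoint operators $H_0\ge H_1$ with a given bound on their norms. For each $\delta>0$ there is $C>0$ such that $b_0^*b_0\le\theta+\delta+C\Delta$. Otherwise there would be states violating this inequality for $C=1,2,\dots$, and a weak-$*$ cluster point of them would contradict Lemma \ref{lem:coin}. Put $G=H_0-H_1\geq0$. The left side of \eqref{eq:step} equals $(1+\eps H_1)\otimes(1-\Delta)+\eps G\otimes b_0^*b_0$, which is at most
\[
1+\eps(H_1+\theta G)+\eps\delta G-(1+\eps H_1-\eps CG)\otimes\Delta .
\]
The subtracted term is positive for small $\eps$. Since $\delta$ is arbitrary, this proves the claim.

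We now use von Neumann's trick for making a fair coin out of a biased one. Let $n=|J|$ and $I'=\{0,1\}^n$. For a word $w$ put $b_w=b_{w_{|w|}}\cdots b_{w_1}$. By substitution, $b'=(b_w)_{w\in I'}$ is a column for the product weight $\pi'$. Identify $J$ with the words that contain exactly one letter $1$, so that $\pi'$ is constant on $J$. Set
\[
k_w=2\sum_{j=1}^n(\delta_{w_j,0}-\theta).
\]
These numbers have $\pi'$-mean zero. Given $h_w$ as in \eqref{eq:fair}, let $H_w=k_w+h_w$, and for shorter words define $H_v=\theta H_{v0}+(1-\theta)H_{v1}$. The difference $H_{v0}-H_{v1}$ equals $2$ plus a difference of two selfadjoint contractions, so it is positive. Conjugate \eqref{eq:step} by $b_v$ and sum over the words $v$ of a given length. Doing this $n$ times yields
\[
\sum_{w\in I'}(1+\eps H_w)\otimes b_w^*b_w\le1+\eps H_\emptyset+o(\eps).
\]
Since $H_\emptyset=\sum_{w\in J}\pi'_wh_w\le0$, the column $b'$ is fair on $J$. In the same way we obtain a row that is fair on $J$, with a weight $\pi''$ on a set $I''$.

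Finally we match the two weights. Arrange that $I'\cap I''=J$, and put $I=I'\cup I''$. Both weights are constant on $J$, so some weight $\pi$ on $I$ is proportional to $\pi'$ on $I'$ and to $\pi''$ on $I''$. Lemma \ref{lem:john} gives a column $c$ indexed by $\{*\}\cup(I\setminus I')$, with weight $\pi(I')$ at $*$ and $\pi_i$ at $i$. Substitute $b'$ at $*$, and a unit vector of the same degree at each other index. The result is a $\pi$-column. It is fair on $J$, with $k_i=0$ for $i\notin I'$, because $c^*c\le1$. The row is enlarged in the same way.
\end{proof}

\subsection{The spectral radius formula}
We need a way to turn a row and a column into a tuple. Let $a$ and $b$ be indexed by $I$, of degrees $q-m$ and $m$. Factor them, with no control of norms, as
\[
b=x_m\cdots x_1,\qquad a=x_q\cdots x_{m+1},\qquad x_s\in M_{n_s,n_{s-1}}(\cE),
\]
where $n_0=n_q=1$ and $n_m=|I|$. Put $N=n_1+\dots+n_q$. Given $c=(c_i)_{i\in I}$ in $B(\cK)$, let $X(c)\in M_N(B(\cK))\otimes\cE$ be the following cyclic block matrix, with blocks indexed modulo $q$. Its $(s,s-1)$ block is $x_s$ for $s\ne m$ and $\diag(c)x_m$ for $s=m$, and its other blocks are zero. Then $X(c)^q$ is block diagonal, and its blocks are the cyclic rearrangements of the product $a\diag(c)b$. Hence
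\begin{equation}\label{eq:cyc}
\rho_\cE(X(c))^q=\rho\Big(\sum_ic_i\otimes a_ib_i\Big).
\end{equation}

Call unitaries $u_1,\dots,u_n\in B(\cK)$ {\em non-amenable} if no state of $B(\cK)$ is invariant under conjugation by all of them.

\begin{proposition}\label{prop:key}
Suppose that $\cE$ is neither a row space nor a column space, and let $u=(u_1,\dots,u_n)$ be non-amenable. Then there are $\mu>1$, $N\geq1$ and $A_0,\dots,A_n\in M_N(\cE)$ such that the pencil
\[
X[v]=1\otimes A_0+\sum_{i=1}^nv_i\otimes A_i
\]
has the following properties.
\begin{enumerate}
\item[(a)] $\rho_\cE(X[u])<1$.
\item[(b)] Let $v_1,\dots,v_n$ be unitaries on a Hilbert space $\cL$, and let $\varphi$ be a state of $B(\cL)$. If $P\in M_N(B(\cL))$ is positive and invertible and $X[v]^*PX[v]\le P$, then
\[
\varphi(p)\ge\mu^2\varphi(v_i^*pv_i)
\]
for some $i$ and some diagonal entry $p$ of $P$.
\end{enumerate}
\end{proposition}

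\begin{proof}
Consider the real vector space of all sums $\sum_{i=1}^n(u_ih_iu_i^*-h_i)$ with $h_i$ selfadjoint. It contains a positive invertible operator, since otherwise the Hahn--Banach theorem would give an invariant state. Put $J=\{0,\dots,n\}$, $u_0=1$ and $h_0=-\sum_{i\ge1}h_i$. After scaling, we have
\[
\|h_i\|\le\tfrac12,\qquad\sum_{i\in J}h_i=0,\qquad\sum_{i\in J}u_ih_iu_i^*\ge(n+1)\gamma
\]
for some $\gamma\in(0,\frac12]$. The operators $g_i=\gamma-u_ih_iu_i^*$ are then selfadjoint contractions with $\sum_{i\in J}g_i\le0$.

Take $I,\pi,a,b$ from Proposition \ref{prop:fair}. For $i\notin J$ put $u_i=1$ and $g_i=h_i=0$. Fairness and the Cauchy--Schwarz inequality give
\[
\Big\|\sum_{i\in I}(1+\eps l_i+\eps g_i)^{1/2}\,u_i\,(1+\eps k_i+\eps h_i)^{1/2}\otimes a_ib_i\Big\|\le1+o(\eps).
\]
Since $g_iu_i+u_ih_i=\gamma u_i$ for $i\in J$, the coefficient of $a_ib_i$ is $\kappa_iu_i+O(\eps^2)$, where
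\[
\kappa_i=1+\tfrac\eps2\big(k_i+l_i+\gamma1_J(i)\big).
\]
Thus $\|\sum\kappa_iu_i\otimes a_ib_i\|\le1+o(\eps)$, whereas $\sum\pi_i\kappa_i=1+\eps\gamma\pi(J)/2$. Fix a small $\eps$ and divide the $\kappa_i$ by a suitable constant. We obtain $\kappa_i>0$ with
\[
\Big\|\sum\kappa_iu_i\otimes a_ib_i\Big\|<1<\mu:=\sum\pi_i\kappa_i .
\]
Define $X[v]=X(c)$, where $c_i=\kappa_iv_i$ and $v_i=1$ for $i\notin\{1,\dots,n\}$. Then (a) follows from \eqref{eq:cyc}.

For (b), let $P_s$ be the diagonal blocks of $P$, and let $p_i$, $i\in I$, be the diagonal entries of $P_m$. Compress $X[v]^*PX[v]\le P$ to each diagonal block and chain the resulting inequalities. This gives
\[
b^*\diag(c)^*P_m\diag(c)\,b\le P_0,\qquad a^*P_0\,a\le P_m .
\]
Apply $\varphi\otimes\id$ entrywise, and write $t=\varphi(P_0)>0$ and $Q=\varphi(P_m)$. The second inequality becomes $ta^*a\le Q$, that is, $\|aQ^{-1}a^*\|\le1/t$. By \eqref{eq:lower} and the inequality $(Q^{-1})_{ii}\ge1/Q_{ii}$, we get
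\[
\sum\pi_i\kappa_i^2\varphi(v_i^*p_iv_i)\le t,\qquad\sum\frac{\pi_i}{\varphi(p_i)}\le\frac1t .
\]
The Cauchy--Schwarz inequality now yields
\[
\sum\pi_i\kappa_i\left(\frac{\varphi(v_i^*p_iv_i)}{\varphi(p_i)}\right)^{1/2}\le1 .
\]
One of the ratios is therefore at most $\mu^{-2}$. Its index lies in $\{1,\dots,n\}$, since all the other ratios equal one.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\cE$ be a finite-dimensional operator space and $\cM$ a von Neumann algebra. The formula
\[
\rho_\cE(X)=\inf\{\|S^{-1}XS\|:S\in M_N(\cM)\text{ invertible}\}
\]
holds for all $N$ and all $X\in M_N(\cM)\otimes\cE$ if and only if $\cM$ is injective or $\cE$ is a row or column space.
\end{theorem}

\begin{proof}
Let $\cM\subset B(\cK)$. The left side never exceeds the right side. By homogeneity and \eqref{eq:P}, the formula says that $\rho_\cE(X)<1$ implies $X^*PX\le P$ for some positive invertible $P\in M_N(\cM)$.

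If $\cM$ is injective, take such a $P$ in $M_N(B(\cK))$, which exists by \eqref{eq:SS}. A conditional expectation onto $M_N(\cM)$ is a completely positive bimodule map, so applying it preserves the inequality. If $\cE$ is a column space, then so is $\cE_m$, and in orthonormal coordinates
\begin{equation}\label{eq:col}
\|X^m\|^2=\|X^m\|_{\min}^2=\Big\|\sum_{|w|=m}(X^w)^*X^w\Big\| .
\end{equation}
Hence \eqref{eq:series} converges in norm, and $\sum_jX_j^*PX_j=P-1$. For a row space, take adjoints.

Conversely, suppose that $\cM$ is not injective. We recall a standard reduction \cite{Connes,Haa}. There are a projection $e\in\cM$, unitaries $u_1,\dots,u_n\in e\cM e$ that are non-amenable on $e\cK$, and a state $\varphi$ of $e\cM e$ that is invariant under them.

Indeed, after passing to a central summand, $\cM$ is semifinite or of type III. In the first case put $\cN=\cM$. In the second case, $\cM\cong\cN\rtimes\mathbb R$ with $\cN$ semifinite \cite{Tak}. Here $\cN$ is not injective, since crossed products by $\mathbb R$ preserve injectivity. Averaging the dual action with an invariant mean gives a conditional expectation of $\cM$ onto $\cN$. In both cases, the finite projections of $\cN$ increase to $1$, so some finite corner $e\cN e$ is not injective. By \cite[Lemma 2.2]{Haa}, after cutting $e$ by a nonzero central projection of this corner, there are unitaries $u_i\in e\cN e$ with $\|\sum_{i=1}^nu_i\otimes\overline{u_i}\|<n$. They are non-amenable, because an invariant state would produce Hilbert--Schmidt unit vectors that almost commute with them \cite[Section 6.2]{BO}. Let $\varphi$ be the conditional expectation followed by a tracial state of $e\cN e$.

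Now assume also that $\cE$ is neither a row space nor a column space. Let $X=X[u]\in M_N(e\cM e)\otimes\cE$ be given by Proposition \ref{prop:key}, so that $\rho_\cE(X)<1$. Suppose that $X^*PX\le P$ for a positive invertible $P\in M_N(\cM)$. Then the compression of $P$ to $(e\cK)^N$ satisfies the same inequality, and its entries lie in $e\cM e$. This contradicts (b), applied to any extension of $\varphi$ to a state of $B(e\cK)$.
\end{proof}

\section{Application to matrices and to ball algebras}\label{sec:app}

\subsection{Five characterizations of row and column spaces}
For $r\in(0,1)$ and $C\ge1$, let $\Omega_n(r,C)$ be the set of all $X\in M_n(\cE)$ such that $X^*PX\le r^2P$ for some $P\in M_n$ with $1\le P\le C$.

A sequence of tuples $X^{(k)}$ {\em converges strongly} to $X$ if $\|f(X^{(k)})\|\to\|f(X)\|$ for every $*$-polynomial $f$ in the coordinates. The same then holds for polynomials with matrix coefficients.

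For a finite-dimensional operator space $G$, let $\ex(G)$ be the infimum of its completely bounded distances to subspaces of matrix algebras. An operator space is {\em exact} if $\ex$ is bounded on its finite-dimensional subspaces. Subspaces of nuclear C*-algebras are exact \cite[Chapter 17]{Pbook}.

\begin{theorem}\label{thm:list}
For a finite-dimensional operator space $\cE$, the following are equivalent.
\begin{enumerate}
\item $\cE$ is a row or column space.
\item $\rho_\cE^{\min}(X)=\rho_\cE(X)$ for all $n$ and all $X\in M_n(\cE)$.
\item For all $r$ and $C$ there are maps $S_n\colon\Omega_n(r,C)\to\GL_n$ such that
\[
\|S_n(X)^{-1}XS_n(X)\|\le1,
\]
the norms $\|S_n(X)^{\pm1}\|$ are uniformly bounded, and the $S_n$ have a modulus of uniform continuity that is independent of $n$.
\item If $X\in B(\cK)\otimes\cE$ satisfies $\rho_\cE(X)<1$, and $Y_1,Y_2$ are strict contractions that commute with the coordinates of $X$, then there is one invertible $S$ with $\|S^{-1}XS\|<1$ and $\|S^{-1}Y_jS\|<1$ for $j=1,2$.
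\item If matrix tuples $X^{(k)}$ converge strongly to an operator tuple $X$, then
\[
\limsup_k\rho_\cE(X^{(k)})\le\rho_\cE(X).
\]
\item $A(\bB_\cE)$ is an exact operator space.
\end{enumerate}
If these conditions fail, then $\ex(\cE_m)$ grows exponentially in $m$.
\end{theorem}

That (1) implies the other conditions is essentially known, and we begin with it. By symmetry, let $\cE$ be a column space. Condition (2) follows from \eqref{eq:col}. So does (5), since $\rho_\cE(X)=\inf_m\|X^m\|^{1/m}$. On $\Omega_n(r,C)$ we have $\|X^m\|^2\le Cr^{2m}$, so \eqref{eq:series} converges uniformly in $X$ and $n$. Then $S_n=P^{-1/2}$ gives (3). The same similarity gives (4), because $Y_j^*PY_j\le\|Y_j\|^2P$. Finally, the algebras of the row and column balls are the noncommutative disc algebra and its adjoint. These lie in the nuclear Cuntz--Toeplitz algebra \cite{Pop96}, which gives (6).

For the rest of this section we assume that (1) fails, and we show that each of (2)--(6) fails.

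\subsection{Commuting tuples and continuous choices}
Let $g_1,g_2$ generate the free group $\bF_2$. On $\ell^2(\bF_2)$ put $u_j\delta_g=\delta_{g_jg}$ and $w_j\delta_g=\delta_{gg_j}$. The pair $u$ is non-amenable, since an invariant state would restrict to an invariant mean on $\ell^\infty(\bF_2)$. Fix $\mu$ and the pencil $X[\,\cdot\,]$ given by Proposition \ref{prop:key}, and put $X=X[u]$. The unitaries $w_j$, acting diagonally on $\ell^2(\bF_2)^N$, commute with $X$.

\begin{lemma}\label{lem:free}
No positive invertible operator $P$ satisfies both $X^*PX\le P$ and $P\le\mu\,w_j^*Pw_j$ for $j=1,2$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the vector state at $\delta_e$. Since $u_j\delta_e=w_j\delta_e$, every diagonal entry $p$ of such a $P$ satisfies
\[
0<\varphi(p)\le\mu\varphi(w_j^*pw_j)=\mu\varphi(u_j^*pu_j).
\]
This contradicts Proposition \ref{prop:key}(b).
\end{proof}

Taking $Y_j=\mu^{-1/2}w_j^*$ and using \eqref{eq:P}, we see that (4) fails.

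We turn to (3). By \eqref{eq:SS} and polar decomposition, $X=e^LZe^{-L}$ with $L$ selfadjoint and $\|Z\|\le r<1$. Put $C=e^{4\|L\|}$, and suppose that maps $S_n$ as in (3) exist. Let $P_n=(S_nS_n^*)^{-1}$, and replace $P_n(Y)$ by its average $\int UP_n(U^*YU)U^*\,dU$ over the unitary group. The averaged maps are still uniformly bounded above and below, and they have a common modulus of continuity. They satisfy
\[
Y^*P_n(Y)Y\le P_n(Y),\qquad P_n(U^*YU)=U^*P_n(Y)U .
\]

Write $w_j=e^{ih_j}$, where $h_j$ is selfadjoint and commutes with $X$. For $s\in[0,2]$ put
\[
L(s)=\min(s,1)L,\qquad h_j(s)=\min(s,1)h_j,\qquad Z(s)=\max(s-1,0)Z .
\]
For every $s$, the unitary $e^{ih_j(s)}$ commutes with $e^{L(s)}Z(s)e^{-L(s)}$. Let $\tilde L,\tilde h_j,\tilde Z$ be the direct sums over all rational $s$, each repeated infinitely often. The operators $\tilde L$, $\tilde h_j$ and the coordinates of $\tilde Z$ generate a C*-algebra that embeds in a cone. It is therefore quasidiagonal, by Voiculescu's theorem \cite{Voi}. It contains no nonzero compact operator, so there are finite rank projections that tend strongly to $1$ and asymptotically commute with it in norm \cite[Section 7.2]{BO}.

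Let $L_k,h_{j,k},Z_k$ be the compressions to these projections, which have ranks $n_k$. Set
\[
X^{(k)}=e^{L_k}Z_ke^{-L_k}\in\Omega_{n_k}(r,C),\qquad w_{j,k}=e^{ih_{j,k}} .
\]
The compression maps are asymptotically multiplicative, so $\|w_{j,k}^*X^{(k)}w_{j,k}-X^{(k)}\|\to0$. Hence the matrices $P^{(k)}=P_{n_k}(X^{(k)})$ satisfy $\|w_{j,k}^*P^{(k)}w_{j,k}-P^{(k)}\|\to0$.

Extend all these matrices by zero. Then $X^{(k)}$ and $w_{j,k}$ converge in the $*$-strong operator topology to $\tilde X=e^{\tilde L}\tilde Ze^{-\tilde L}$ and $e^{i\tilde h_j}$. Let $\tilde P$ be a weak operator cluster point of the $P^{(k)}$. It is positive and invertible, it commutes with $e^{i\tilde h_j}$, and it satisfies $\tilde X^*\tilde P\tilde X\le\tilde P$. Its compression to a summand with $s=2$ contradicts Lemma \ref{lem:free}. So (3) fails.

\subsection{Strong convergence and exactness}
By a theorem of Collins and Male \cite{CM}, which builds on \cite{HT}, there are pairs of unitary matrices $U^{(k)}$ that converge strongly to $u$. Then $X[U^{(k)}]$ converges strongly to $X$. Proposition \ref{prop:key}(b), applied to the normalized trace, and \eqref{eq:SS} give
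\[
\rho_\cE(X[U^{(k)}])\ge1>\rho_\cE(X)\qquad\text{for all }k .
\]
So (5) fails.

The power $X[v]^m$ is a polynomial in $v$ with coefficients in $M_N(\cE_m)$. As in \cite{HT}, comparing $\cE_m$ with subspaces of matrix algebras gives
\[
1\le\limsup_k\|X[U^{(k)}]^m\|\le\ex(\cE_m)\,\|X^m\| .
\]
Thus $\liminf_m\ex(\cE_m)^{1/m}\ge1/\rho_\cE(X)>1$. The dual $\cE^*$ is also neither a row space nor a column space, and $A(\bB_\cE)$ contains all the spaces $(\cE^*)_m$. So (6) fails.

\subsection{The minimal spectral radius}
Apply Proposition \ref{prop:fair} with $J=\{1,2\}$. For $i,j\in I$ and small $\eps>0$, define
\[
c_{ij}=\sigma_{ij}\Big((1+\eps k_i)^{1/2}(1+\eps l_j)^{1/2}+\tfrac\eps4\,\delta_{i2}\delta_{j2}\Big),
\]
where $\sigma_{22}=-1$ and $\sigma_{ij}=1$ otherwise. Represent $\cU$ faithfully on $\cH$.

\begin{lemma}\label{lem:min}
The operator matrix $z=[c_{ij}\,a_j\otimes b_i]_{i,j\in I}$ on $(\cH\otimes\cH)^I$ has norm at most $1+o(\eps)$.
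\end{lemma}

\begin{proof}
We use a standard fact, due in essence to Uhlmann. Suppose that the reduced density operators on $\cL$ of two vectors $y_1,y_2\in\cL\otimes\cH$ differ by $D$ in trace norm. Then $\|(1\otimes V)y_1-y_2\|\le\sqrt D$ for some contraction $V$ on $\cH$. To see this, view $y_1$ and $y_2$ as Hilbert--Schmidt operators into $\cH$, with polar decompositions $y_s=V_s|y_s|$. Take $V=V_2V_1^*$ and apply the Powers--St{\o}rmer inequality.

Let $\xi=(\xi_j)$ and $\xi'=(\xi'_i)$ be unit vectors. All the estimates below are uniform in them. Put
\[
\zeta_{ij}=\sigma_{ij}(1\otimes b_i)\xi_j,\qquad\zeta'_{ij}=(a_j^*\otimes1)\xi'_i .
\]
Then $\|\zeta\|,\|\zeta'\|\le1$ and $\langle z\xi,\xi'\rangle=\sum|c_{ij}|\langle\zeta_{ij},\zeta'_{ij}\rangle$. We may assume that the real part of this sum is at least $1$. Since $|c_{ij}|=1+O(\eps)$, it follows that $\|\zeta-\zeta'\|=O(\sqrt\eps)$.

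Consider the two vectors $((1\otimes b_i)\xi_j)_j$, $i=1,2$. Trace out the second copy of $\cH$, and let $D$ be the trace distance between the resulting density operators. Define $D'$ in the same way from the vectors $(\zeta'_{ij})_i$, $j=1,2$, tracing out the first copy of $\cH$. Fairness, used with $h_1=-h_2$, gives
\[
\sum_{i,j}(1+\eps k_i)\|\zeta_{ij}\|^2+\eps D\le1+o(\eps),\qquad
\sum_{i,j}(1+\eps l_j)\|\zeta'_{ij}\|^2+\eps D'\le1+o(\eps).
\]
Therefore
\begin{equation}\label{eq:z}
\re\langle z\xi,\xi'\rangle\le1-\tfrac\eps2(D+D')+\tfrac\eps4\|\zeta_{22}\|^2+o(\eps).
\end{equation}

By the fact above, some contraction $V$ on the second copy of $\cH$ satisfies
\[
\|V\zeta_{11}-\zeta_{21}\|\le\sqrt D,\qquad\|V\zeta_{12}+\zeta_{22}\|\le\sqrt D .
\]
Likewise, some contraction $W$ on the first copy satisfies $\|W\zeta_{i1}-\zeta_{i2}\|\le\sqrt{D'}+o(1)$ for $i=1,2$. So $WV\zeta_{11}$ is within $\sqrt D+\sqrt{D'}+o(1)$ of $\zeta_{22}$, and $VW\zeta_{11}$ is within the same distance of $-\zeta_{22}$. But $V$ and $W$ commute. Hence $\|\zeta_{22}\|^2\le2(D+D')+o(1)$, and the lemma follows from \eqref{eq:z}.
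\end{proof}

By substitution, $(a_ia_j)_{i,j}$ and $(b_ib_j)_{i,j}$ are a row and a column for the weight $(\pi_i\pi_j)$. Let $\alpha$ and $\beta$ be their maps, and put
\[
t=\sum_{i,j}c_{ij}\,a_ia_jb_ib_j\in\cE_q .
\]
By (H), the functional $xy\mapsto\alpha(x)\diag(\sigma_{ij})\beta(y)$ is contractive. Applying it to $t$ gives
\[
\|t\|\ge\sum\pi_i\pi_j|c_{ij}|=1+\tfrac\eps4\pi_2^2+O(\eps^2).
\]
On the other hand, $\sum c_{ij}\,a_i\otimes a_j\otimes b_i\otimes b_j$ is the product of the row $a$, the matrix $z$ and the column $b$, each acting on its own tensor factors. So $\|t\|_{\min}\le\|z\|$, and Lemma \ref{lem:min} shows that $\|t\|_{\min}<\|t\|$ for small $\eps$.

Let $T\in M_N(\cE)$ be the cyclic matrix built from this row and column and the scalars $c_{ij}$. Since $\|t^k\|=\|t\|^k$, equation \eqref{eq:cyc} gives $\rho_\cE(T)^q=\|t\|$. Each block of $T^{kq}$ is $t^{k-1}$ multiplied on the two sides by fixed matrices, so $\rho^{\min}_\cE(T)^q\le\|t\|_{\min}$. Thus (2) fails, and Theorem \ref{thm:list} is proved. \qed

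\section{A case study: the polydisc and the regular tree}\label{sec:case}

The proofs above are perturbative, and for a general $\cE$ they give only a small gap. For the noncommutative polydisc, where $\cE=\min(\ell^\infty_d)$ and $\|X\|=\max_j\|X_j\|$, the gap can be computed in an example.

Let $d\ge3$, and let $G$ be the free product of $d$ groups of order two, with generators $s_1,\dots,s_d$. Let $u_k$ be left translation by $s_k$ on $\ell^2(G)$, and let $\cM$ be the group von Neumann algebra. With $F$ the unitary $d\times d$ Fourier matrix and $E_{jj}$ the diagonal matrix units, put
\[
U=F^*\diag(u_1,\dots,u_d)F,\qquad X_j=UE_{jj}\in M_d(\cM).
\]

\begin{proposition}
For this tuple,
\[
\rho_\cE(X)=\frac{2\sqrt{d-1}}d,\qquad\inf\{\|S^{-1}XS\|:S\in M_d(\cM)\text{ invertible}\}=1 .
\]
\end{proposition}

\begin{proof}
Suppose that $X_j^*PX_j\le r^2P$ for all $j$, with $P\in M_d(\cM)$ positive and invertible. Then $(U^*PU)_{jj}\le r^2P_{jj}$. Summing over $j$ and taking the trace gives $r\ge1$. Since $\|X\|=1$, this proves the second equality.

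The spectral radius of $X_j$ is that of $U_{jj}=\frac1d\sum u_k$, which equals $2\sqrt{d-1}/d$ by Kesten's formula \cite{Kesten}. This bounds $\rho_\cE(X)$ from below.

For the upper bound, fix an end of the $d$-regular tree with edges $\{g,s_kg\}$. Define $p_k\in\ell^\infty(G)$ by $p_k(g)=1$ if $s_kg$ is the neighbor of $g$ in the direction of that end, and by $p_k(g)=d-1$ otherwise. Let $P=F^*\diag(p_1,\dots,p_d)F$. For each $j$,
\[
(U^*PU)_{jj}=\frac1d\sum_ku_kp_ku_k=\frac{2(d-1)}d,\qquad(P^{-1})_{jj}=\frac1d\sum_kp_k^{-1}=\frac2d .
\]
Hence $\|P^{1/2}X_jP^{-1/2}\|^2\le4(d-1)/d^2$, as required.
\end{proof}

So the tuple is similar to one of norm about $2/\sqrt d$, although no similarity in $M_d(\cM)$ lowers its norm at all. The optimal similarity above uses the choice of an end of the tree.

\end{document}
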